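\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\fR}{{\mathfrak{R}}}
\newcommand{\fU}{{\mathfrak{U}}}
\newcommand{\fL}{{\mathfrak{L}}}
\newcommand{\io}{\iota}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Hereditary $\ell^1$-spreading models]{Quasi-minimality and hereditary $\ell^1$-spreading models in mixed Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

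\begin{abstract}
We determine which spaces $X=T[(\theta_n,\cS_n)_{n=1}^\infty]$ are saturated with $\ell^1$-spreading models of order $\omega$. With $\theta=\sup_n\theta_n^{1/n}$, we prove the equivalence of these statements:
\begin{enumerate}
\item $\ell^1$-$\cS_\omega$-spreading models occur in all block subspaces of $X$,
\item all block subspaces of $X$ have $\ell^1$-index greater than $\omega^\omega$,
\item $\theta=1$.
\end{enumerate}
Further, $X$ is subsequentially minimal exactly when the supremum $\theta$ equals $1$ or is attained. For general regular families, at least one of infinite index, we show that the mixed Tsirelson space is always quasi-minimal. We also remove the tameness hypothesis from a theorem of Leung and Tang, and show by example that the criterion $\theta=1$ does not extend to all families.
\end{abstract}
\maketitle

\section{Introduction}

A recurring question about the mixed Tsirelson spaces of Argyros and Deliyanni \cite{AD} is how much of the structure of the basis survives in an arbitrary subspace. Consider first $T[(\theta_n,\cS_n)_{n=1}^\infty]$ and put $\theta=\sup_n\theta_n^{1/n}$. If $\theta=1$, every block subspace contains an $\ell^1$-$\cS_\omega$-spreading model \cite{ADM}. The space is then also \emph{subsequentially minimal} \cite{M}: every block subspace contains a block sequence equivalent to a subsequence of the basis. Leung and Tang \cite[Theorem 8]{LT} treated general families under a combinatorial assumption called tameness. They proved that saturation with higher order $\ell^1$-spreading models is equivalent to a hereditarily large $\ell^1$-index, and also to subsequential minimality combined with a numerical condition $(\dagger)$. Their theorem does not decide whether these properties can occur when $\theta<1$. Later, Kutzarova, Leung, Manoussakis and Tang \cite{KLMT} gave a sufficient condition for the failure of subsequential minimality. Manoussakis and Pelczar \cite{MP} proved that if $(\theta_n)$ is supermultiplicative and $(\theta_n/\theta^n)$ is nonincreasing, then the space is \emph{quasi-minimal}: any two infinite dimensional subspaces have isomorphic infinite dimensional subspaces. (See \cite{KMP} for modified spaces.) For $\theta<1$ this monotonicity is incompatible with $(\dagger)$, so their result does not reach the spaces left undecided in \cite{LT}.

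We prove quasi-minimality for arbitrary weights and arbitrary regular families, provided one family has infinite index (Theorem \ref{quasi}). We show that the theorem of Leung and Tang holds without tameness, and that its conditions hold in every block subspace or in none (Theorem \ref{main}). If the indices of the families are finite powers of one ordinal, as for $(\cS_n)$, the conditions are equivalent to $\theta=1$ (Theorem \ref{powers}). We then list all subsequentially minimal spaces $T[(\theta_n,\cS_n)_{n=1}^\infty]$ (Theorem \ref{subseq}). Finally, Theorem \ref{example} shows that the restriction on the indices in Theorem \ref{powers} cannot be dropped.

We now fix notation. For an infinite set $M\subseteq\N$, the symbols $[M]$ and $[M]^{<\infty}$ stand for its infinite and its finite subsets. A family $\cH\subseteq[\N]^{<\infty}$ is \emph{regular} if it is compact in $2^\N$, closed under taking subsets (\emph{hereditary}) and closed under moving elements to the right (\emph{spreading}). Nonempty sets $E_1<\dots<E_r$ are \emph{$\cH$-admissible} if $\{\min E_i:i\le r\}\in\cH$. The \emph{composition} $\cH[\K]$ consists of the unions of $\cH$-admissible sequences of members of $\K$. This operation is associative. Let $\A_s=\{F:|F|\le s\}$. The Schreier families \cite{AA} are $\cS_0=\A_1$, $\cS_1=\{F:|F|\le\min F\}$ and $\cS_{\beta+1}=\cS_1[\cS_\beta]$, with the usual diagonal union at limit ordinals. The \emph{index} $\io(\cH)$ of a regular family is the ordinal $\alpha$ whose Cantor--Bendixson derivative $\cH^{(\alpha)}$ equals $\{\emptyset\}$. The leading exponent in the Cantor normal form of $\alpha>0$ is written $\ell(\alpha)$.

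For a $1$-unconditional norm $N$ on $c_{00}$, put
\[ N_\cH(x)=\sup\Big\{\sum_iN(E_ix):(E_i)\text{ is $\cH$-admissible}\Big\}, \]
where $Ex$ is the restriction of $x$ to $E$. When $N=\|\cdot\|$, we write $|x|_\cH$. Let $(\F_n)$ be regular families and let $(\theta_n)$ be a nonincreasing null sequence in $(0,1)$. The space $X=T[(\theta_n,\F_n)_{n=1}^\infty]$, with basis $(e_k)$, is the completion of $c_{00}$ in the norm determined by
\[ \|x\|=\max\big\{\|x\|_{c_0},\ \sup_n\theta_n|x|_{\F_n}\big\}. \]
We may suppose that $\A_1\subseteq\F_n$ for all $n$. \emph{As in \cite{LT}, we assume throughout that the indices $\alpha_n=\io(\F_n)$ are nondecreasing and that}
\[ 1<\alpha_n<\sup_m\alpha_m=\Omega:=\omega^{\omega^\xi},\qquad 0<\xi<\omega_1. \]
For $\pi=(n_1,\dots,n_s)$, set $\theta_\pi=\theta_{n_1}\cdots\theta_{n_s}$ and $\F_\pi=\F_{n_1}[\cdots[\F_{n_s}]\cdots]$, with $\theta_\emptyset=1$ and $\F_\emptyset=\A_1$. Every mixed Tsirelson space having a family of infinite index can be presented so that the standing assumption holds. Indeed, list the pairs $(\theta_\pi,\F_\pi)$ with $\io(\F_\pi)>1$ by decreasing weight, and replace each family by its union with its predecessors. This does not change the norm.

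Suppose that $\xi=\zeta+1$ and put $\eta=\omega^\zeta$. A regular family $\cH$ has \emph{degree} $d(\cH)=k$ if $\omega^{\eta k}\le\io(\cH)<\omega^{\eta(k+1)}$. Set
\[ k_n=d(\F_n),\qquad k_\pi=k_{n_1}+\dots+k_{n_s},\qquad \theta=\sup\{\theta_n^{1/k_n}:k_n\ge1\}. \]
Thus $\theta_\pi\le\theta^{k_\pi}$. For $\F_n=\cS_n$ we have $\xi=1$ and $k_n=n$.

A normalized sequence $(x_j)$ is an \emph{$\ell^1$-$\cS_\beta$-spreading model} if there is $K$ with $\|\sum_{j\in F}a_jx_j\|\ge K^{-1}\sum_{j\in F}|a_j|$ for all $F\in\cS_\beta$ and all scalars. For a block subspace $Y$, let $I_b(Y,K)$ be the order of the tree of finite normalized block sequences in $Y$ that have a lower $\ell^1$-estimate with constant $K^{-1}$, and let $I_b(Y)=\sup_KI_b(Y,K)$. Bourgain's index $I(Y)$ is obtained by omitting the word ``block''. Condition $(\dagger)$ says that there is $\ep>0$ such that for each $\beta<\omega^\xi$ some $m$ satisfies $\gamma(\ep,m)+2+\beta<\ell(\alpha_m)$, where
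\[ \gamma(\ep,m)=\max\{\ell(\io(\F_\pi)):\ep\theta_\pi>\theta_m\}\qquad(\max\emptyset=0). \]

\section{Technical preliminaries}

The first two statements collect the known results that we use. None of them requires tameness.

\begin{theorem}\label{comb}
\begin{enumerate}
\item[(a)] \cite{AA}, \cite[Proposition 3.1]{C}. We have $\io(\cS_\beta)=\omega^\beta$. If $\cH$ and $\K$ are regular, so is $\cH[\K]$, and $\io(\cH[\K])=\io(\K)\cdot\io(\cH)$.
\item[(b)] \cite[Theorem 1.1]{G}. If $\cH$ and $\K$ are hereditary and $M\in[\N]$, there is $L\in[M]$ with $\cH\cap[L]^{<\infty}\subseteq\K$ or $\K\cap[L]^{<\infty}\subseteq\cH$. The first alternative holds if both families are regular and $\io(\cH)<\io(\K)$.
\item[(c)] \cite[Proposition 3.6]{OTW}. If $\beta<\beta'<\omega_1$, $\ep>0$ and $M\in[\N]$, there is a probability vector $a$ with support in $\cS_{\beta'}\cap[M]^{<\infty}$ such that $a(F):=\sum_{m\in F}a_m<\ep$ for all $F\in\cS_\beta$.
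\end{enumerate}
\end{theorem}

By (a), degrees add under composition.

\begin{theorem}\label{known}
Let $Y$ be a block subspace of $X$.
\begin{enumerate}
\item[(a)] \cite{JO}; see the proofs of \cite[Theorem 8 and Corollary 9]{LT}. We have $I(Y)=I_b(Y)\ge\Omega$. The inequality is strict if and only if $I_b(Y,K)\ge\Omega$ for some $K$, and this holds if $Y$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model. Also, $I_b(Y,K)\ge\alpha^2$ implies $I_b(Y,\sqrt K)\ge\alpha$.
\item[(b)] \cite[Lemma 3, with the constant from its proof]{LT}. If $I_b(Y,K)\ge\Omega$, then for each $n$ every tail of $Y$ contains a normalized $x\in c_{00}$ with $|x|_{\F_m}\le3K$ for all $m\le n$.
\item[(c)] \cite[Theorems 4 and 12]{LT0}. Let $M\in[\N]$. Under $(\dagger)$, the space $[(e_k)_{k\in M}]$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model. Otherwise $I_b([(e_k)_{k\in L}])=\Omega$ for some $L\in[M]$.
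\end{enumerate}
\end{theorem}

Let $W$ be the smallest set that contains all $\pm e_i^*$ and contains $\theta_n\sum f_i$ whenever the $f_i\in W$ have $\F_n$-admissible supports. It norms $X$ and is closed under nonzero restrictions. The construction of $f\in W$ is recorded by a finite tree of functionals $f_D$. The root carries $f$ and the leaves carry coordinate functionals. Any other node $D$ has a \emph{type} $n$, and $f_D=\theta_n\sum f_E$, summed over the children $E$ of $D$. Phrases such as ``$\min D$'' or ``$D$ meets $I$'' refer to $\supp f_D$. The \emph{history} of $D$ is the sequence $\pi$ of the types of its proper ancestors, and its \emph{tag} is $t(D)=\theta_\pi$. The nodes with history $\pi$ form an $\F_\pi$-admissible sequence.

Call $f\in W$ \emph{trimmed} if $|f(e_i)|\ge2^{-i}$ for all $i\in\supp f$. Deleting the offending coordinates of an arbitrary $f\in W$ changes $f(x)$ by at most $\sum_i2^{-i}|x(i)|$. In the tree of a trimmed functional, a node $D$ of type $n$ satisfies $\theta_n\ge2^{-\min D}$. Similar pruning is used in \cite{LT,KLMT}.

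Let $\cH$ be regular and $A\in\cH$. The \emph{rank} $r_\cH(A)$ is the largest $\beta$ with $A\in\cH^{(\beta)}$. It equals the rank of $A$ in the tree $\cH$ ordered by end extension. For $\beta\le r_\cH(A)$, define the \emph{section}
\[ \cH_{A,\beta}=\{B:A<B,\ A\cup B\in\cH^{(\beta)}\}. \]
It is regular, and its $\gamma$-th derivative is $\cH_{A,\beta+\gamma}$. Hence $\beta+\io(\cH_{A,\beta})=r_\cH(A)$. A regular family of index at least $s\in\N$ contains all sets of size at most $s$ that lie far enough out.

Let $\fR$ be the smallest collection containing all $\F_n$ and $\A_s$ that is closed under compositions and under sections of positive index. It is countable. Each $\cH\in\fR$ satisfies $1\le\io(\cH)<\Omega$ and $|\cdot|_\cH\le C_\cH\|\cdot\|$ for some finite $C_\cH$. A \emph{profile} is a nondecreasing function $w:[0,\omega^\xi)\to[1,\infty)$. We write $w(\cH)$ for $w(\ell(\io(\cH)))$.

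For ordinals $\beta'<\beta$, let $\Delta(\beta,\beta')$ be the largest exponent at which their Cantor normal forms differ. It is one of the finitely many exponents of $\beta$. For any exponent $\delta$ of $\beta$, write
\begin{equation}\label{cnf}
\beta=\sigma+\omega^\delta c+\tau,
\end{equation}
where $\sigma=\sigma(\beta,\delta)$ collects the terms with exponent above $\delta$, $c\in\N$ and $\tau<\omega^\delta$.

Call $(n,A)$ a \emph{$p$-pair} if $\theta_n\ge2^{-p}$, $A\in\F_n$ and $A\subseteq[1,p]$. Let $\fU_p$ consist of the sections $(\F_n)_{A,\sigma(\beta,\delta)}$, where $(n,A)$ is a $p$-pair, $\beta=r_{\F_n}(A)$ and $\delta$ is an exponent of $\beta$. This is a finite subset of $\fR$.

\begin{lemma}\label{slot}
Let $w$ be a profile and $C\ge1$. Suppose that $\supp x\subseteq(p,p']$, $\|x\|\le1$ and $|x|_\cH\le Cw(\cH)$ for $\cH\in\fU_p$. Let $D$ be a node of type $n$ of a trimmed functional with $\min D\le p$, and let $G$ be the set of minima of its children. If $G$ meets $(p,p']$, then
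\[ |f_D(x)|\le2C\theta_nw(\delta),\quad\text{where }\delta=\Delta\big(r_{\F_n}(G\cap[1,p]),\,r_{\F_n}(G\cap[1,p'])\big). \]
\end{lemma}

\begin{proof}
Put $A=G\cap[1,p]$ and $\beta=r_{\F_n}(A)$. The rank of $G\cap[1,p']$ is at least $\sigma=\sigma(\beta,\delta)$. So $G\cap(p,p']$ belongs to $\cH=(\F_n)_{A,\sigma}\in\fU_p$, and $\ell(\io(\cH))=\delta$. Apart from the children starting in $(p,p']$, at most one child meets this interval. Thus $|f_D(x)|\le\theta_n(1+Cw(\delta))$.
\end{proof}

Next we stabilize the $\ell^1$-constants of a block sequence, in the spirit of \cite{OTW}. Index a normalized block sequence as $(x_m)_{m\in M}$, where $m=\min\supp x_m$. For $q>0$, consider the hereditary family
\[ \B_q=\{F\in[M]^{<\infty}:\text{some $f\in W$ has $f(x_m)>q$ for all $m\in F$}\}. \]
Write $\cH\sqsubseteq\K$ if $\cH\cap[L]^{<\infty}\subseteq\K$ for some tail $L$ of $M$. Call the sequence \emph{stable} if the following hold.
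\begin{enumerate}
\item $\cH\sqsubseteq\K$ whenever $\io(\cH)<\io(\K)$ and both families are finite compositions of members of $\fR\cup\{\cS_\beta:\beta<\omega^\xi\}$.
\item For all $\beta<\omega^\xi$ and rational $q>0$, either $\cS_\beta\sqsubseteq\B_q$ or $\B_q\sqsubseteq\cS_\beta$.
\end{enumerate}
There are countably many requirements. By Theorem \ref{comb}(b) and diagonalization, every normalized block sequence has a stable subsequence. For a stable sequence set
\[ Q(\beta)=\sup\{q:\cS_\beta\sqsubseteq\B_q\},\qquad\beta<\omega^\xi. \]
The function $Q$ is nonincreasing and $Q(0)=1$. It is positive, because $\cS_\beta\sqsubseteq\F_n$ for some $n$. We have $\cS_\beta\sqsubseteq\B_q$ for $q<Q(\beta)$, and $\B_q\sqsubseteq\cS_\beta$ for $q>Q(\beta)$.

Put $\cH^+=\A_2[\cH]$. The following observation is used twice.
\begin{quote}
$(*)$ Let $(E_i)$ be $\cH$-admissible, and let $F_1<F_2<\cdots$ be members of $\K$ lying in a tail of $M$ whose singletons belong to $\cH$. If $E_i$ meets $\supp x_m$ for all $m\in F_i$, then $\bigcup F_i\in\cH^+[\K]$.
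\end{quote}
Indeed, after discarding the indices with $F_i=\emptyset$, we have $\min F_{i+1}>\min E_i$.

\begin{lemma}\label{avg}
Let $(x_m)_{m\in M}$ be stable, $\cH\in\fR$ and $\beta<\omega^\xi$. There is a tail of $M$ such that for each finitely supported probability vector $a$ on it, $y=\sum a_mx_m$ has these properties.
\begin{enumerate}
\item[(a)] If $\supp a\in\cH[\cS_\beta]$, then $\sum\|E_iy\|\ge Q(\beta)/2$ for some $\cH$-admissible subsets $E_i$ of $\supp y$ whose minima lie in $M$.
\item[(b)] $|y|_\cH\le2Q(\beta)+(C_\cH+1)\max\{a(F):F\in\cH^+[\cS_\beta]\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split $\supp a$ into $\cH$-admissible sets $F_i\in\cS_\beta\sqsubseteq\B_{Q(\beta)/2}$, and take $E_i=\bigcup_{m\in F_i}\supp x_m$.

For (b), let $f_1,\dots,f_r\in W$ have $\cH$-admissible supports $E_i$. Let $F_0$ be the set of $m\in\supp a$ such that $\supp x_m$ meets at least two of the $E_i$. Attaching each such $m$ to the second of these sets, we get $F_0\in\cH^+$ from $(*)$. The sets $F_i=\{m\in\supp a\setminus F_0:f_i(x_m)>2Q(\beta)\}$ are successive and belong to $\cS_\beta$. So their union $F$ is in $\cH^+[\cS_\beta]$. Finally, $\sum f_i(y)\le C_\cH a(F_0)+a(F)+2Q(\beta)$.
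\end{proof}

\section{Main results and proofs}

There are two main steps. Proposition \ref{compare} says that a sufficiently sparse block sequence is determined, up to equivalence, by the norms $|\cdot|_\cH$ of its terms. Proposition \ref{profile} says that one particular behavior of these norms occurs in every block subspace.

For the first step we use a device that replaces tameness. Given an ordinal $\beta$, form $h(\beta)$ by doubling the coefficients of all positive powers of $\omega$ and changing the finite part $m\ge0$ to $9m+8$. Then $h$ is increasing, $h\ge8$, and $h(\alpha)<\alpha\cdot3$ for infinite $\alpha$. In the notation of \eqref{cnf}, let $\hat\sigma$ be $\sigma$ with its coefficients doubled. Put $g(\beta,\delta)=\hat\sigma+\omega^\delta(2c-1)$ if $\delta>0$, and $g(\beta,0)=\hat\sigma+(9c-1)$. Comparing normal forms gives
\begin{equation}\label{room}
h(\beta')\le g(\beta,\delta),\qquad g(\beta,\delta)+\omega^\delta+8\le h(\beta)\qquad\text{if }\delta=\Delta(\beta,\beta').
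\end{equation}
The point is that $g(\beta,\delta)$ lies in a finite set known before $\beta'$ is chosen.

Let $(\F'_n)$ be regular families with $\io(\F_n')=\alpha_n$. Let $\fL_p$ be the finite set of all sections $(\A_3[\F'_n])_{B,\nu}$ of positive index, where $B\subseteq[1,p]$, $(n,A)$ is a $p$-pair, and $\nu$ is one of
\[ 0,\qquad g(\beta,\delta),\qquad g(\beta,\delta)+\omega^\delta, \]
with $\beta=r_{\F_n}(A)$ and $\delta$ an exponent of $\beta$. Choose integers $\bar p\ge p$, nondecreasing in $p$, with two properties. Each member of $\fL_p$ of index at least $8$ contains all subsets of $(\bar p,\infty)$ of size at most $8$. Each of the finitely many $\F_n'$ of finite index contains all subsets of $(\bar p,\infty)$ of size at most $\alpha_n$. Let $\vartheta=\min(\{1\}\cup\{\theta_n:\alpha_n<\omega\})$.

The next proof replaces each node of a tree by boundedly many nodes. That idea comes from \cite{CJT} and the tree splitting lemma of \cite{LT}.

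\begin{proposition}\label{compare}
Let $w$ be a profile and $C\ge1$. Let $N$ be a $1$-unconditional norm on $c_{00}$ with $N\ge\theta_nN_{\F'_n}$ for all $n$. Suppose that $p_0<p_1<\cdots$, that $x_j$ and $y_j$ are supported in $(\bar p_{j-1},p_j]$, that $\|x_j\|\le1\le N(y_j)$, and that
\[ |x_j|_\cH\le Cw(\cH)\quad(\cH\in\fU_{p_{j-1}}),\qquad N_\cH(y_j)\ge C^{-1}w(\cH)\quad(\cH\in\fL_{p_{j-1}}). \]
Then $\|\sum a_jx_j\|\le17C^2\vartheta^{-1}N(\sum a_jy_j)$ for all $(a_j)\in c_{00}$.
\end{proposition}

\begin{proof}
We may take $a_j\ge0$. Put $x=\sum a_jx_j$, $y=\sum a_jy_j$, $I_j=(p_{j-1},p_j]$ and $K=4C^2/\vartheta$. Trimming changes the value of a functional at $x$ by at most $\max a_j\le N(y)$. So it is enough to prove $|f(x)|\le4KN(y)$ for a trimmed $f$ supported in $\supp x$. Call a node \emph{long} if it meets at least two of the $I_j$. We may assume that the root is long.

Say that a long node $D$ \emph{serves} $j$ if one of its children lies in $I_j$, or if $\min D\in I_j$ and the type $n$ of $D$ has $\alpha_n\ge\omega$. The lowest long ancestor of a leaf in $I_j$ serves $j$. The topmost nodes serving $j$ are successive, long, and meet $I_j$, so there are at most two. Hence, whenever $f$ meets $I_j$, there is a topmost node $P_j$ serving $j$ such that
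\begin{equation}\label{half}
|f(x_j)|\le2t(P_j)|f_{P_j}(x_j)|\le2t(P_j).
\end{equation}
Let $J(D)$ be the set of $j$ for which $P_j$ is $D$ or a descendant of $D$. Put $V(D)=N_{\A_4}(\sum_{j\in J(D)}a_jy_j)$. We prove, from the leaves upward, that
\begin{equation}\label{claim}
\sum_{j\in J(D)}a_j|f(x_j)|\le Kt(D)V(D).
\end{equation}
At the root this is the required bound. If $D$ is not long, then $J(D)=\emptyset$.

Let $D$ be long, of type $n$, and assume \eqref{claim} for its children. Put $J_0=\{j:P_j=D\}$. For each child $E$, choose at most four successive nonempty subsets of $\bigcup_{j\in J(E)}\supp y_j$ that attain $V(E)$, and call them \emph{pieces}. The sets $J(E)$ and $J_0$ partition $J(D)$. Since $E$ meets $I_j$ for $j\in J(E)$, the sets $J(E)$ are successive. If $j$ lies strictly between two elements of some $J(E)$, then no child of $D$ starts in $I_j$, so $j\notin J_0$. Thus the pieces and the sets $\supp y_j$, $j\in J_0$, together form a successive sequence.

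\medskip
\noindent\underline{Case 1}. $\alpha_n<\omega$.

Each $j\in J_0$ has a child lying in $I_j$, and this child has no pieces. So our sequence has at most $4\alpha_n$ sets, and it splits into four successive $\F_n'$-admissible groups. Hence
\[ V(D)\ge\theta_n\Big(\sum_EV(E)+\sum_{j\in J_0}a_j\Big). \]
Now \eqref{claim} follows from \eqref{half} and the inductive hypothesis, as $K\theta_n\ge2$.

\medskip
\noindent\underline{Case 2}. $\alpha_n\ge\omega$.

Let $G$ be the set of minima of the children, and let $j_0<\dots<j_s$ be the indices $j$ such that $G$ meets $I_j$. They include $J_0$. Put
\[ \beta_u=r_{\F_n}(G\cap[1,p_{j_u}]),\qquad\delta_u=\Delta(\beta_{u-1},\beta_u). \]
Since $D$ serves $j_0$, no descendant of $D$ is $P_{j_0}$. So all pieces lie beyond $p_{j_0}$. For $1\le u\le s+1$, let $M_u$ be the set of minima of pieces that fall in $(p_{j_{u-1}},p_{j_u}]$, where $p_{j_{s+1}}=\infty$. A child that has pieces is long, and is therefore the last child starting in its interval. Only those starting in $I_{j_{u-1}}$ or $I_{j_u}$ can contribute to $M_u$. Thus $|M_u|\le8$. Also $M_u\subseteq(\bar p_{j_{u-1}},\infty)$.

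Let $\K=\A_3[\F_n']$. We construct sets $B_u\subseteq[1,p_{j_u}]$ in $\K$ with $r_\K(B_u)\ge h(\beta_u)$. We can take $B_0=\emptyset$, since $\io(\K)=\alpha_n\cdot3>h(\alpha_n)$. Given $B_{u-1}$, put $g=g(\beta_{u-1},\delta_u)$. By \eqref{room}, the section $\K_{B_{u-1},\,g+\omega^{\delta_u}}$ has index at least $8$. It belongs to $\fL_{p_{j_{u-1}}}$, so it contains $M_u$. Hence $B=B_{u-1}\cup M_u$ has rank at least $g+\omega^{\delta_u}$.

If $j_u\notin J_0$, take $B_u=B$. If $j_u\in J_0$, no piece meets $I_{j_u}$, so $B\subseteq[1,p_{j_u-1}]$. Then $\K_{B,g}$ belongs to $\fL_{p_{j_u-1}}$ and has index at least $\omega^{\delta_u}$. Choose $\K_{B,g}$-admissible subsets $R_i$ of $\supp y_{j_u}$ with $\sum N(R_iy_{j_u})\ge C^{-1}w(\delta_u)$, and add their minima to $B$ to form $B_u$. In both cases $r_\K(B_u)\ge g\ge h(\beta_u)$.

At the end, $\K_{B_s,0}\in\fL_{p_{j_s}}$ has index at least $8$, so $B_s\cup M_{s+1}\in\K$. The pieces and all the sets $R_i$ therefore split into three successive $\F_n'$-admissible groups. If $j_0\in J_0$, we use $\supp y_{j_0}$ as a fourth set. This gives
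\[ V(D)\ge\sum_{j\in J_0\cap\{j_0\}}a_j+\theta_n\sum_EV(E)+\frac{\theta_n}{C}\sum_{u\ge1,\ j_u\in J_0}a_{j_u}w(\delta_u). \]
For $u\ge1$ and $j_u\in J_0$, Lemma \ref{slot} and \eqref{half} give $|f(x_{j_u})|\le4C\theta_nt(D)w(\delta_u)$. Together with \eqref{half} for $j_0$ and the inductive hypothesis, this proves \eqref{claim}.
\end{proof}

\begin{corollary}\label{flat}
Let $(x_j)$ be a normalized block sequence with $|x_j|_{\F_n}\le C$ for $n\le j$. After passing to a subsequence, $(x_j)$ and $(e_{\min\supp x_j})$ dominate each other with constant $17C^2/\vartheta$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{compare} in both directions with $w=1$, $\F_n'=\F_n$ and $N=\|\cdot\|$. The hypotheses can be met, since each member of $\fU_p$ is contained in some $\F_n$ and each member of $\fL_p$ contains all distant singletons.
\end{proof}

We turn to the second step. In the next two lemmas $\xi=\zeta+1$. We write $\G_n=\cS_{\eta n}$, a family of degree $n$. For a stable sequence, put
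\[ Q_n=Q(\eta n),\qquad\rho=\limsup_nQ_n^{1/n}. \]
If $k_\pi>k$, then $\G_{n+k}\sqsubseteq\F_\pi[\G_n]$. Combining, with weight $\theta_\pi$, the functionals that witness membership in $\B_q$, we get
\[ Q_{n+k}\ge\theta_\pi Q_n\qquad(k_\pi>k). \]
Taking $\pi=(m,\dots,m)$ shows that $\theta\le\rho\le1$. Fix $n_*$ with $k_{n_*}\ge2$ and put $\kappa=\theta_{n_*}$. Then $Q_{n+1}\ge\kappa Q_n$.

In \cite{MP}, following \cite{AO}, the vectors to be compared are special averages, and the monotonicity of $(\theta_n/\theta^n)$ is used to estimate them. Here $(Q_n)$ may be irregular. We smooth it by adding averages of many different orders.

\begin{lemma}\label{smooth}
Let $(x_m)_{m\in M}$ be stable and let $\fR_0\subseteq\fR$ be finite. Every tail of the sequence spans a normalized $z\in c_{00}$ such that
\[ C^{-1}\rho^{-d(\cH)}\le|z|_\cH\le C\rho^{-d(\cH)}\quad(\cH\in\fR_0),\qquad\text{where }C=48\kappa^{-5}. \]
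\end{lemma}

\begin{proof}
We may assume that $\A_1,\F_{n_*}\in\fR_0$. Let $K$ be the largest degree in $\fR_0$, and choose $\lambda\in(0,1)$ with $\lambda^K\ge1/2$. The numbers $u_n=Q_n\rho^{-n}$ satisfy $\limsup u_n^{1/n}=1$. So there is $n_0>K$ with $\lambda^{n_0-K}\sum_{n\le K}u_n\le u_{n_0}/4$. Put $v_n=\lambda^{|n-n_0|}$. The sum $S=\sum_{n\ge0}v_nu_n$ is finite, and its terms with $n\le K$ contribute at most $S/4$. Choose $L$ with $\sum_{K<n\le L-K}v_nu_n\ge S/2$. Put $b_n=v_n\rho^{-n}$. Since $1/2\le v_{n+k}/v_n\le2$ for $0\le k\le K$,
\begin{equation}\label{folner}
\tfrac14S\rho^{-k}\le\sum_{n=K+1}^Lb_nQ_{n-k}\le2S\rho^{-k}\qquad(0\le k\le K).
\end{equation}

By Theorem \ref{comb}(c), choose successive convex combinations $y_{K+1},\dots,y_L$ of a distant tail of $(x_m)$, so that the coefficient vector of $y_n$ has support in $\G_{n+1}$ and very small mass on each member of $\G_n$. Let $z=\sum b_ny_n$. Only finitely many relations $\sqsubseteq$ are used below, and we take the tail so that all of them are inclusions.

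Let $\cH\in\fR_0$ have degree $k$. As $\cH^+[\G_{n-k-1}]\sqsubseteq\G_n$, Lemma \ref{avg}(b) gives $|y_n|_\cH\le3Q_{n-k-1}$. Thus
\[ |z|_\cH\le3\kappa^{-1}\sum b_nQ_{n-k}. \]
If $k\ge1$, then $\G_{n+1}\sqsubseteq\G_{k-1}[\G_{n-k+3}]$ and $\A_L[\G_{k-1}]\sqsubseteq\cH$. Split each $y_n$ into $\G_{k-1}$-admissible parts as in the proof of Lemma \ref{avg}(a). All these parts together are $\cH$-admissible, so
\[ |z|_\cH\ge\tfrac12\sum b_nQ_{n-k+3}\ge\tfrac12\kappa^3\sum b_nQ_{n-k}. \]
If $k=0$, then $|z|_\cH\ge\|z\|\ge\kappa|z|_{\F_{n_*}}\ge\frac12\kappa^4\sum b_nQ_n$. Now use \eqref{folner} and divide by $\|z\|=|z|_{\A_1}$.
\end{proof}

The rate $\rho$ may depend on the sequence. Repeating the construction once removes this dependence.

\begin{lemma}\label{rate}
Let $\theta<1$ and $C\ge1$. Let $(x_m)_{m\in M}$ be a normalized block sequence such that, for each $\cH\in\fR$, $|x_m|_\cH\le C\theta^{-d(\cH)}$ for all large $m$. Then it has a stable subsequence with $\rho=\theta$.
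\end{lemma}

\begin{proof}
Let $p_m=\max\supp x_m$. Passing to a subsequence, we find successive intervals $(p_m^-,p_m]\supseteq\supp x_m$ such that the assumed bound for $x_m$ holds for all $\cH\in\fU_{p_m^-}$.

For $l\ge1$ and $G\in\F_n$, put $e=\max(k_n-l,0)$ and write
\[ r_{\F_n}(G\cap[1,p])=\omega^{\eta e}\cdot\mu_l(n,G,p)+\tau,\qquad\tau<\omega^{\eta e}. \]
The ordinal $\mu_l(n,G,p)$ is less than $\omega^{\eta(l+1)}$ and is nonincreasing in $p$. Call $(n,G)$ a \emph{witness} for a nonempty finite set $F\subseteq M$ if $\theta_n\ge2^{-p_{\min F}}$ and
\[ \mu_l(n,G,p_m)<\mu_l(n,G,p^-_m)\qquad\text{for all }m\in F\setminus\{\min F\}. \]
The sets having a witness, together with $\emptyset$, form a hereditary family $\cC_l$. Label a nonempty $F\in\cC_l$ by the largest of the finitely many values $\mu_l(n,G,p_{\max F})$ given by its witnesses. A witness for a proper end extension of $F$ is also a witness for $F$, and it gives $F$ a strictly larger value. So labels decrease strictly under end extension, and the tree $\cC_l$ has rank at most $\omega^{\eta(l+1)}$. It therefore contains $\G_{l+2}\cap[L]^{<\infty}$ for no infinite $L$. By Theorem \ref{comb}(b), we may pass to a stable subsequence for which $\cC_l\sqsubseteq\G_{l+2}$ for all $l$.

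Fix $l$, let $\Pi$ be the finite set $\{\pi:\theta_\pi>\theta^l\}$, and put $q=4C\theta^l$. Note that $k_\pi<l$ for $\pi\in\Pi$. Let $F\in\B_q$ lie in a sufficiently distant tail, depending only on $l$. There is a trimmed $f$ with $f(x_m)>2C\theta^l$ for all $m\in F$. Let $D_m$ be the lowest node containing $\supp f\cap\supp x_m$. Since $f(x_m)=t(D_m)f_{D_m}(x_m)$, the history of $D_m$ is in $\Pi$.

For a node $D$ with history $\pi\in\Pi$, put $F_D=\{m\in F:D_m=D\}$. We claim that $F_D\in\G_{l-k_\pi+2}$. We may assume that $|F_D|\ge2$. Let $n$ be the type of $D$ and $G$ the set of minima of its children. If $m\in F_D\setminus\{\min F_D\}$, then $\min D\le p_m^-$. At least two children meet $\supp x_m$, so $G$ meets $(p_m^-,p_m]$. Let $\delta$ be as in Lemma \ref{slot}, say $\eta d\le\delta<\eta(d+1)$. That lemma gives
\[ 2C\theta^l<f(x_m)\le2C\theta_\pi\theta_n\theta^{-d}\le2C\theta^{k_\pi+k_n-d}. \]
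Hence $d>k_n-(l-k_\pi)$, so $\mu_{l-k_\pi}(n,G,\cdot)$ drops between $p_m^-$ and $p_m$. Thus $(n,G)$ witnesses that $F_D\in\cC_{l-k_\pi}$, and the claim follows.

By $(*)$, the union of the sets $F_D$ over the nodes with history $\pi$ belongs to $\F_\pi^+[\G_{l-k_\pi+2}]\sqsubseteq\G_{l+3}$. So $F$ is a union of $|\Pi|$ members of $\G_{l+3}$. By Theorem \ref{comb}(c), every tail of $M$ contains a member of $\G_{l+4}$ that is not such a union. Therefore $Q_{l+4}\le4C\theta^l$ for all $l$, and $\rho\le\theta$.
\end{proof}

Define the \emph{canonical profile} by $w=1$ if $\xi$ is a limit ordinal, and by $w(\cH)=\theta^{-d(\cH)}$ if $\xi$ is a successor. It depends only on $(\theta_n)$ and $(\alpha_n)$.

\begin{proposition}\label{profile}
Let $w$ be the canonical profile. There is $C$ such that every block subspace of $X$ contains a normalized block sequence $(z_j)$ satisfying, for each $\cH\in\fR$ and all large $j$,
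\begin{equation}\label{prof}
C^{-1}w(\cH)\le|z_j|_\cH\le Cw(\cH).
\end{equation}
\end{proposition}

\begin{proof}
Start with a stable sequence in the subspace. Suppose that $\xi$ is a successor. Apply Lemma \ref{smooth} to finite sets increasing to $\fR$. This gives a block sequence satisfying \eqref{prof} with $\rho$ in place of $\theta$. If $\theta=1$, we are done. Otherwise Lemma \ref{rate} applies to the new sequence, since $\rho\ge\theta$. A second use of Lemma \ref{smooth} completes this case.

Suppose that $\xi$ is a limit ordinal, and let $\fR_0\subseteq\fR$ be finite. Choose $0<\beta<\omega^\xi$ with $\io(\cH)<\omega^\beta$ for $\cH\in\fR_0$. Then $\beta\omega<\omega^\xi$, so $\inf_nQ(\beta n)>0$. Pick $n$ with $Q(\beta n)\le2Q(\beta(n+2))$. Take a distant convex combination $y$ whose coefficient vector has support in $\cS_{\beta(n+2)}$ and very small mass on members of $\cS_{\beta(n+1)}$. For $\cH\in\fR_0$ we have $\cH^+[\cS_{\beta n}]\sqsubseteq\cS_{\beta(n+1)}$. Lemma \ref{avg} gives
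\[ \|y\|\le|y|_\cH\le3Q(\beta n)\le12\|y\|. \]
Normalize $y$ and let $\fR_0$ increase to $\fR$.
\end{proof}

\begin{theorem}\label{quasi}
Let $X'=T[(\theta_n,\F'_n)_{n=1}^\infty]$, where $\io(\F'_n)=\io(\F_n)$ for all $n$. There is $C_0$ such that any block subspaces $Y$ of $X$ and $Y'$ of $X'$ contain normalized block sequences that dominate each other with constant $C_0$. In particular, $X$ is quasi-minimal.
\end{theorem}

\begin{proof}
The two spaces have the same canonical profile. Apply Proposition \ref{profile} in $Y$ and in $Y'$. Once $p_{j-1}$ is known, Proposition \ref{compare} imposes finitely many conditions on the $j$-th vectors, and all distant terms of our sequences satisfy them. The same is true with $X$ and $X'$ interchanged. We can therefore choose subsequences to which that proposition applies in both directions. Quasi-minimality follows on taking $X'=X$, since every infinite dimensional closed subspace contains an isomorphic copy of a block subspace.
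\end{proof}

\begin{theorem}\label{main}
For a block subspace $Y$ of $X$, these conditions are equivalent.
\begin{enumerate}
\item Condition $(\dagger)$ holds, and each block subspace of $Y$ has a block sequence equivalent to a subsequence of $(e_k)$.
\item There is an $\ell^1$-$\cS_{\omega^\xi}$-spreading model in each block subspace of $Y$.
\item $I(Z)>\omega^{\omega^\xi}$ for each block subspace $Z$ of $Y$.
\end{enumerate}
Whether they hold depends only on $(\theta_n)$ and $(\alpha_n)$, and in particular not on $Y$. They hold if $\xi$ is a limit ordinal, or if $\xi$ is a successor and $\theta=1$. When they hold, the whole space $X$ is arbitrarily distortable.
\end{theorem}

\begin{proof}
With Corollary \ref{flat} available, the equivalence follows as in \cite{LT}. Parts (c) and (a) of Theorem \ref{known} give (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3). By Theorem \ref{known}(b) and Corollary \ref{flat}, each block subspace of $Y$ has a block sequence equivalent to a subsequence of $(e_k)$. If $(\dagger)$ failed, a further subsequence would span a space of index $\Omega$ by Theorem \ref{known}(c). So (1) holds. By Theorem \ref{quasi}, condition (3) passes from $Y$ to every block subspace of every space with the same weights and indices.

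The sufficient conditions are also obtained as in \cite{LT}. Let $\alpha<\Omega$. If $\xi$ is a limit ordinal or $\theta=1$, there are $n$ and $i$ with $\alpha^{2^i}\le\alpha_n$ and $\theta_n^{-1/2^i}\le2$. Every block subspace $Z$ has $I_b(Z,\theta_n^{-1})\ge\alpha_n$. Theorem \ref{known}(a) gives $I_b(Z,2)\ge\alpha$. Hence $I_b(Z,2)\ge\Omega$, and (3) holds.

Now assume (3). To distort $X$ we need one $K$ such that $I_b(Z,K)\ge\Omega$ for all block subspaces $Z$ of $X$. Suppose there is none. Equivalence with constant $C_0$ changes the constant of an $\ell^1$-tree by a factor of at most $C_0^2$. By Theorem \ref{quasi}, we can then choose block subspaces $Y\supseteq Z_1\supseteq Z_2\supseteq\cdots$ with $I_b(Z_i,i)<\Omega$. Let $Z$ be a diagonal block subspace, whose $i$-th tail lies in $Z_i$. Deleting the first $i$ entries from all nodes of a tree of order at least $\Omega$ leaves a tree of order at least $\Omega$. Hence $I_b(Z,i)<\Omega$ for all $i$, contrary to (3).

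Fix such a $K$. By Theorem \ref{known}(b) and Corollary \ref{flat}, there is $C$ with the following property. Each block subspace has a normalized block sequence $(x_m)_{m\in M}$, with $m=\min\supp x_m$, that is $C$-dominated by $(e_m)_{m\in M}$ and satisfies $|x_m|_{\F_n}\le3K$ for each $n$ and all large $m$.

Given $0<\ep<1$, let $\Pi=\{\pi:\theta_\pi>\ep\}$. Choose $\beta$ and $n$ with $\io(\F_\pi)<\omega^\beta<\omega^{\beta+1}<\alpha_n$ for all $\pi\in\Pi$. They do not depend on the subspace. By Theorem \ref{comb}, there is a probability vector $a$ on $M$ with support in $\F_n$ and mass below $\ep/|\Pi|$ on each member of each $\F_\pi$, $\pi\in\Pi$. Grouping the leaves of a functional by history gives $\|\sum a_me_m\|\le2\ep$. So $y=\sum a_mx_m$ has $\|y\|\le2C\ep$ and $|y|_{\F_n}\ge1$. Thus, in every block subspace, the ratio of the equivalent norm $|\cdot|_{\F_n}$ to $\|\cdot\|$ takes a value at most $3K$ and a value at least $1/(2C\ep)$. The usual perturbation argument extends this to all subspaces, and $\ep$ was arbitrary.
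\end{proof}

To prove that $\theta=1$ is necessary, we apply Proposition \ref{compare} to two different norms on the same block sequence.

\begin{proposition}\label{growth}
Suppose that $\xi$ is a successor and $\F_m[\F_n]=\F_n[\F_m]$ for all $m,n$. There is $0<c\le1$ such that every block subspace contains a normalized block sequence $(z_j)$ with
\[ |z|_{\F_m}\ge c\,\theta^{-k_m}\|z\|\qquad\text{for all $m$ and all }z\in\operatorname{span}\{z_j:j\ge m\}. \]
If $\theta<1$, then $I([(z_j)])=\Omega$.
\end{proposition}

\begin{proof}
Take $\F_n'=\F_n$, and take $(z_j)$ from Proposition \ref{profile}. Passing to a subsequence, we find $(p_j)$ such that $z_j$ is supported in $(\bar p_{j-1},p_j]$ and satisfies \eqref{prof} for the members of $\fU_{p_{j-1}}$ and for all families $\F_m$ and $\cH[\F_m]$ with $m\le j$ and $\cH\in\fL_{p_{j-1}}$.

Fix $m$ and put $N=C\theta^{k_m}|\cdot|_{\F_m}$. If $(E_i)$ is $\F_n$-admissible, then
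\[ \theta_n\sum_i|E_ix|_{\F_m}\le\theta_n|x|_{\F_n[\F_m]}=\theta_n|x|_{\F_m[\F_n]}\le|x|_{\F_m}. \]
So $N\ge\theta_nN_{\F_n}$. For $j\ge m$ and $\cH\in\fL_{p_{j-1}}$, we have $N(z_j)\ge1$ and
\[ N_\cH(z_j)\ge C\theta^{k_m}|z_j|_{\cH[\F_m]}\ge\theta^{-d(\cH)}. \]
Proposition \ref{compare}, applied with $x_j=y_j=z_j$ for $j\ge m$, gives the inequality with $c=\vartheta/(17C^3)$. If $\theta<1$, then $\theta^{-k_m}\to\infty$, and the last assertion follows from Theorem \ref{known}(a) and (b).
\end{proof}

\begin{theorem}\label{powers}
Suppose that $\alpha_n=\alpha^{m_n}$ for an ordinal $\alpha$ and positive integers $m_n$. Then $\xi$ is a successor, and the conditions of Theorem \ref{main} hold if and only if $\theta=1$. In particular, they hold for $T[(\theta_n,\cS_{\beta\cdot n})_{n=1}^\infty]$, where $0<\beta<\omega_1$, if and only if $\sup_n\theta_n^{1/n}=1$.
\end{theorem}

\begin{proof}
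Since $\Omega=\alpha^\omega=\omega^{\ell(\alpha)\omega}$, the ordinal $\xi$ is a successor. Choose a regular family of index $\alpha$ that contains $\A_1$. By Theorem \ref{main}, we may replace $\F_n$ by the $m_n$-fold composition of this family with itself. These compositions commute. If $\theta<1$, Proposition \ref{growth} shows that (3) fails. The converse is part of Theorem \ref{main}.
\end{proof}

The last two theorems need estimates in which no constant factor is lost. From now on $\F_n=\A_{s_n}[\cS_{k_n}]$ with $s_n,k_n\in\N$, so that $\xi=1$. Write $|x|_{s,k}$ for $|x|_{\A_s[\cS_k]}$. A block sequence $(v_j)$ is \emph{controlled} by $\phi:\{0,1,\dots\}\to[0,\infty)$ if $\limsup_j|v_j|_{s,k}\le\phi(k)$ for all $s\ge1$ and $k\ge0$. Define
\[ \Lambda\phi(0)=\sup_n\theta_n\phi(k_n-1),\qquad\Lambda\phi(k)=\phi(k-1)\quad(k\ge1). \]
The supremum is finite in all our applications. Induction on $r$ gives
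\begin{equation}\label{iterate}
\Lambda^r\phi(k)\le\sup\{\theta_\pi\phi(k_\pi+k-r):k_\pi+k\ge r\}.
\end{equation}

\begin{lemma}\label{step}
Let $(v_j)$ be controlled by $\phi$, where $\theta_n\phi(k_n)\to0$. After passing to a subsequence, the averages $u_J=|J|^{-1}\sum_{j\in J}v_j$ satisfy
\begin{equation}\label{onestep}
|u_J|_{s,k}\le\phi(k-1)+\frac{s}{|J|}\phi(k)+\frac1{\min J}\qquad(1\le s,k\le\min J).
\end{equation}
Moreover, if $J_1<J_2<\cdots$ and $|J_i|\to\infty$, then $(u_{J_i})$ is controlled by $\Lambda\phi$.
\end{lemma}

\begin{proof}
Put $p_0=0$, $p_j=\max\supp v_j$ and $I_j=(p_{j-1},p_j]$. Choose the subsequence so that $|v_j|_{s,k}\le\phi(k)+1/j$ for all $s,k\le R_j$. Here $R_j$ is at least $j$ and $p_{j-1}$, and is at least $s_n$ and $k_n$ whenever $\theta_n\ge2^{-p_{j-1}}$.

Let $k\ge1$. An $\A_s[\cS_k]$-admissible sequence consists of at most $s$ successive $\cS_k$-admissible groups. If no group starts in $I_j$, then at most one group meets $I_j$, and that group is $\A_{p_{j-1}}[\cS_{k-1}]$-admissible. Such a $v_j$ contributes at most $\phi(k-1)+1/j$. There are at most $s$ other indices $j$, each contributing at most $\phi(k)+1/j$. This proves \eqref{onestep}.

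It remains to bound $|u_{J_i}|_{s,0}$. Up to an error tending to $0$, we may compute it with at most $s$ successive trimmed functionals. Fix $n_0$. For each of these functionals of type $n\le n_0$, divide its children into at most $s_n$ successive $\cS_{k_n}$-admissible groups. Discard the $j$ such that one of the functionals or groups starts in $I_j$. Their number is bounded independently of $i$, so their contribution tends to $0$.

For any other $j$, at most one of the functionals meets $I_j$. It starts before $I_j$, so its type $n$ satisfies $\theta_n\ge2^{-p_{j-1}}$. Its value at $v_j$ is at most $\theta_n\phi(k_n-1)+1/j$ if $n\le n_0$, and at most $\theta_n\phi(k_n)+1/j$ otherwise. Hence
\[ \limsup_i|u_{J_i}|_{s,0}\le\max\Big\{\Lambda\phi(0),\ \sup_{n>n_0}\theta_n\phi(k_n)\Big\}. \]
Let $n_0\to\infty$.
\end{proof}

The next proof interlaces unit vectors with averages of many orders. Layered vectors of this kind go back to Kutzarova and Lin \cite{KL}; see also \cite{ADM,LT0}.

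\begin{theorem}\label{subseq}
The space $X=T[(\theta_n,\cS_n)_{n=1}^\infty]$ is subsequentially minimal if and only if $\theta=1$ or $\theta_n=\theta^n$ for some $n$. In all other cases, every block subspace has a further block subspace in which no normalized block sequence is dominated by a subsequence of $(e_k)$.
\end{theorem}

\begin{proof}
The case $\theta=1$ is known \cite{M,LT} and is contained in Theorem \ref{main}. Suppose that $\theta_n=\theta^n$, and let $\|\cdot\|_T$ be the norm of the Tsirelson space $T[\theta,\cS_1]$. Clearly $\|\cdot\|\le\|\cdot\|_T$. Prolong each branch of a norming tree for $\|\cdot\|_T$ until its length is a multiple of $n$, and group the levels $n$ at a time. This gives $\theta^n\|\cdot\|_T\le\|\cdot\|$. In $T[\theta,\cS_1]$, every normalized block sequence has a subsequence equivalent to a subsequence of the basis \cite{CJT,LM}. So $X$ is subsequentially minimal.

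Now let $\theta<1$ and $c_n:=\theta_n/\theta^n<1$ for all $n$. Replacing $\theta_n$ by $\max\{\theta_\pi:k_\pi\ge n\}$ preserves the norm, the number $\theta$ and these inequalities. So we may assume that $\theta_{m+n}\ge\theta_m\theta_n$, and then $c_n^{1/n}\to1$. Let $(z_i)$ be any normalized block sequence in a subspace given by Proposition \ref{growth}. Then $|z_i|_{\cS_k}\ge c\theta^{-k}$ for $i\ge k\ge0$. Suppose that some map $U:e_{m_i}\mapsto z_i$, with $m_1<m_2<\cdots$, extends to a bounded operator.

Say that a block sequence $(v_j)$ of $(e_{m_i})$ has \emph{parameters} $(\phi,b,r)$ if it is controlled by the bounded function $\phi$ and
\[ \liminf_j|Uv_j|_{\cS_k}\ge cb\theta^{-k}\qquad\text{for all }k\ge r. \]
The sequence $(e_{m_i})$ has parameters $(1,1,0)$. From a sequence with parameters $(\phi,b,r)$ we can obtain sequences with parameters
\[ \text{(A)}\ \ (\theta^{-1}\Lambda\phi,\ b,\ r+1),\qquad\text{(B)}\ \ (\theta^{-1}\Lambda(\phi+1),\ b+1,\ r+1). \]
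For (A), take the vectors $\theta^{-1}u_{J_i}$ of Lemma \ref{step}, with $2|J_i|\le\min J_i$. The lower bound holds because the supports of $(Uv_j)_{j\in J_i}$ are $\cS_1$-admissible and $\cS_k=\cS_1[\cS_{k-1}]$. For (B), pass to a subsequence and choose $v_j'\in\{e_{m_i}\}$ with $v_1<v_1'<v_2<v_2'<\cdots$. Average the vectors $v_j+v_j'$ in the same way. They are controlled by $\phi+1$, and the $2|J_i|$ vectors $Uv_j,Uv_j'$ with $j\in J_i$ still have $\cS_1$-admissible supports.

Applying (B) $r$ times gives parameters $(\phi_r,r+1,r)$. Put $\psi_r(k)=\theta^k\phi_r(k)$ and $\Psi_r=\sup_k\psi_r(k)$. We claim that $\Psi_r=o(r)$. We have $\psi_0(k)=\theta^k$ and, for $r,k\ge1$,
\[ \psi_r(k)=\psi_{r-1}(k-1)+\theta^{k-1},\qquad\psi_r(0)=\sup_nc_n\psi_r(n). \]
Let $B=1/(1-\theta)$. Put $\tau_r=\psi_r(0)$ for $r\ge0$, and $\tau_r=1$ for $r<0$. Then $\psi_r(k)\le B+\tau_{r-k}$, and so
\[ \tau_r\le B+\sup_nc_n\tau_{r-n}\qquad(r\ge1). \]
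Fix $R\in\N$ and put $H=(B+1)/(1-\max_{n\le R}c_n)$. Induction gives $\tau_r\le Br/R+H$ for $r\ge0$. Indeed, $B+c_n\tau_{r-n}$ is at most $B+1$ if $n>r$. It is at most $B+B(r-n)/R+H$ if $R<n\le r$, and at most $B+c_n(Br/R+H)$ if $n\le R$. Each bound is at most $Br/R+H$. As $R$ is arbitrary, the claim follows.

Fix $r$ and put $c_t^*=\sup_{n\ge t}c_n$. Since $(c_t^*)^{1/t}\to1$, there is $t\ge1$ with $c^*_{t+r}\ge c_t^*/2$. Apply (A) $t$ times to obtain a sequence $(v_j)$ with parameters $(\theta^{-t}\Lambda^t\phi_r,r+1,r+t)$. By \eqref{iterate} and the inequality $\theta_\pi\le\theta_{k_\pi}$,
\[ \limsup_j\|v_j\|\le c_t^*\Psi_r. \]
On the other hand, $\|Uv_j\|\ge\theta_k|Uv_j|_{\cS_k}$ for every $k\ge r+t$. Therefore
\[ \liminf_j\|Uv_j\|\ge c(r+1)c_{t+r}^*. \]
So $c(r+1)\le2\|U\|\Psi_r$ for all $r$, which contradicts the claim.
\end{proof}

It is natural to expect that Theorem \ref{powers} holds whenever $\xi$ is a successor. This is false.

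\begin{theorem}\label{example}
Let $k_n=(n!)^3$ and $\theta_n=2^{-k_n-n^2}$, and consider
\[ X_0=T[(\theta_n,\cS_{k_n})_{n=1}^\infty],\qquad X_1=T[(\theta_n,\A_n[\cS_{k_n}])_{n=1}^\infty]. \]
Both spaces satisfy $(\dagger)$ and have $\theta=1/2$. The conditions of Theorem \ref{main} fail for $X_0$ and hold for $X_1$.
\end{theorem}

\begin{proof}
Clearly $\theta=1/2$, so the conditions fail for $X_0$ by Theorem \ref{powers}. We first note that
\begin{equation}\label{gap}
\theta_\pi2^{k_\pi}\le2^{-n^2-n}\quad\text{if $n\ge2$, $k_\pi\ge k_n-n$ and $n$ is not an entry of $\pi$.}
\end{equation}
This is clear if some entry exceeds $n$. Otherwise $\pi$ has at least $(k_n-n)/k_{n-1}\ge n^3-n\ge n^2+n$ entries, each contributing a factor at most $1/2$. By \eqref{gap}, $\theta_\pi>\theta_n$ forces $k_\pi<k_n-n$. Since $\ell(\io(\F_\pi))=k_\pi$ in both spaces, $(\dagger)$ holds with $\ep=1$.

Let $Y$ be a block subspace of $X_1$, let $C$ be as in Proposition \ref{profile}, and put $\phi_d(k)=C2^{\max(k-d,0)}$. We show by induction on $d\ge0$ that $Y$ contains a block sequence of vectors of norm at least $1$ that is controlled by $\phi_d$. For $d=0$ this is Proposition \ref{profile}, since $\F_1=\cS_1$ and hence all $\A_s[\cS_k]$ belong to $\fR$.

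Suppose that $(v_j)$ works for $\phi=\phi_d$. We claim that
\begin{equation}\label{shift}
\Lambda^{k_n}\phi(k)\le\theta_n\phi(k)\qquad(n\ge2,\ 0\le k\le n).
\end{equation}
Consider a term $\theta_\pi\phi(k_\pi+k-k_n)$ in \eqref{iterate}. If $n$ is an entry of $\pi$, put $l=k_\pi-k_n\ge0$ and use $\theta_\pi\le2^{-l}\theta_n$ and $\phi(k+l)\le2^l\phi(k)$. If not, \eqref{gap} bounds the term by $C2^{k-k_n-n^2-n}\le C\theta_n$. This proves \eqref{shift}.

Every iterate $\Lambda^r\phi(k)$ is at most $C2^k$, and $\theta_n2^{k_n}\to0$. So Lemma \ref{step} can be applied repeatedly. Fix $n\ge2$ and apply it $k_n$ times, always with $|J_i|\le\min J_i$. We obtain a block sequence controlled by $\Lambda^{k_n}\phi$, each term of which is a convex combination of $v_j$'s with $\cS_{k_n}$-admissible supports. Use the lemma once more to form an average $u_J$ of this sequence with $|J|=n$ and $\min J\ge n/\theta_n$. Put $y_n=\theta_n^{-1}u_J$. We can arrange that $y_2<y_3<\cdots$.

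The $v_j$'s occurring in $u_J$ have $\A_n[\cS_{k_n}]$-admissible supports, so $\|y_n\|\ge1$. By \eqref{onestep} and \eqref{shift},
\[ |y_n|_{s,k}\le\phi(k-1)+\frac sn\phi(k)+\frac1n\qquad(1\le s,k\le n). \]
Also $|y_n|_{s,0}\le|y_n|_{s,1}$. Thus $(y_n)$ is controlled by $\phi_{d+1}$, which completes the induction.

Taking $d=k_n$, we find in every tail of $Y$ a normalized $x\in c_{00}$ with $|x|_{\F_m}\le|x|_{n,k_n}\le2C$ for all $m\le n$. By Corollary \ref{flat}, $Y$ has a block sequence equivalent to a subsequence of $(e_k)$. So $X_1$ satisfies condition (1) of Theorem \ref{main}.
\end{proof}

\noindent{Remark.} The spaces $X_0$ and $X_1$ have the same weights and the same leading exponents $\ell(\alpha_n)$. These data determine both $(\dagger)$ and $\theta$, but they cannot characterize the conditions of Theorem \ref{main}. The weights and the full indices $\alpha_n$ do determine those conditions. We have not obtained an explicit criterion in terms of them when $\xi$ is a successor, $\theta<1$, and Theorem \ref{powers} does not apply.

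\begin{thebibliography}{99}

\bibitem{AA} D. E. Alspach and S. A. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. 321 (1992).

\bibitem{AO} G. Androulakis and E. Odell, \emph{Distorting mixed Tsirelson spaces}, Israel J. Math. 109 (1999), 125--149.

\bibitem{AD} S. A. Argyros and I. Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. 349 (1997), 973--995.

\bibitem{ADM} S. A. Argyros, I. Deliyanni and A. Manoussakis, \emph{Distortion and spreading models in modified mixed Tsirelson spaces}, Studia Math. 157 (2003), 199--236.

\bibitem{CJT} P. G. Casazza, W. B. Johnson and L. Tzafriri, \emph{On Tsirelson's space}, Israel J. Math. 47 (1984), 81--98.

\bibitem{C} R. M. Causey, \emph{Concerning the Szlenk index}, arXiv:1501.06885.

\bibitem{G} I. Gasparis, \emph{A dichotomy theorem for subsets of the power set of the natural numbers}, Proc. Amer. Math. Soc. 129 (2001), 759--764.

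\bibitem{JO} R. Judd and E. Odell, \emph{Concerning the Bourgain $\ell_1$ index of a Banach space}, Israel J. Math. 108 (1998), 145--171.

\bibitem{KLMT} D. Kutzarova, D. H. Leung, A. Manoussakis and W.-K. Tang, \emph{Minimality properties of Tsirelson type spaces}, arXiv:math/0702210.

\bibitem{KL} D. Kutzarova and P.-K. Lin, \emph{Remarks about Schlumprecht space}, Proc. Amer. Math. Soc. 128 (2000), 2059--2068.

\bibitem{KMP} D. Kutzarova, A. Manoussakis and A. Pelczar-Barwacz, \emph{Isomorphisms and strictly singular operators in mixed Tsirelson spaces}, arXiv:1107.2810.

\bibitem{LT0} D. H. Leung and W.-K. Tang, \emph{$\ell^1$-spreading models in mixed Tsirelson space}, arXiv:math/0303375.

\bibitem{LT} D. H. Leung and W.-K. Tang, \emph{$\ell^1$-spreading models in subspaces of mixed Tsirelson spaces}, arXiv:math/0306133. Statement numbers refer to the arXiv version.

\bibitem{LM} J. Lopez-Abad and A. Manoussakis, \emph{A classification of Tsirelson type spaces}, arXiv:math/0510410.

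\bibitem{M} A. Manoussakis, \emph{On the structure of a certain class of mixed Tsirelson spaces}, Positivity 5 (2001), 193--238.

\bibitem{MP} A. Manoussakis and A. M. Pelczar, \emph{Quasiminimality in mixed Tsirelson spaces}, arXiv:0812.4711.

\bibitem{OTW} E. Odell, N. Tomczak-Jaegermann and R. Wagner, \emph{Proximity to $\ell_1$ and distortion in asymptotic $\ell_1$ spaces}, J. Funct. Anal. 150 (1997), 101--145.

\end{thebibliography}
\end{document}
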